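\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{say}[teo]{}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ag}{\mathsf{A}_g}
\newcommand{\jac}{\mathsf{T}^0_g}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\datum}{(\mm,G,\theta)}
\newcommand{\zgm}{\mathsf{Z}(\mm,G,\theta)}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Shimura subvarieties in families of Galois coverings]{Shimura subvarieties inside families of non-abelian Galois coverings of the line}
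\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a family of non-abelian Galois coverings of the line of genus $g\geq 8$ generically contains no special subvariety of $\ag$ of positive dimension, with eight possible exceptions for the group and the signature. The bound $8$ is sharp. The subvariety may be smaller than the family, and no numerical condition is imposed. Hence for $g\geq 8$, $g\neq 11,15,23,35,39,59$, only finitely many non-abelian Galois coverings of the line of genus $g$ have a Jacobian with complex multiplication.
\end{abstract}

\maketitle

\section{Introduction}

\begin{say}
Let $\ag$ be the moduli space of principally polarized complex abelian varieties of dimension $g$, and let $\jac$ be the locus of Jacobians of smooth curves. The Coleman--Oort conjecture predicts that for large $g$ the closure of $\jac$ contains no positive-dimensional special subvariety meeting $\jac$. All known examples have $g\leq 7$. A recent preprint of J.~Chen \cite{Ch} proves the conjecture for $g\geq 1000$.
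\end{say}

\begin{say}
A \emph{datum} $\datum$ consists of a finite group $G$ and generators $x_1,\dots,x_r$ with product $1$ and orders $\mm=(m_1,\dots,m_r)$, $m_i\geq2$. It defines a family of $G$-coverings of $\PP^1$. The closure in $\ag$ of the set of their Jacobians is an $(r-3)$-dimensional variety $\zgm$. Frediani, Ghigi and Penegini \cite{FGP} showed that $\zgm$ is special if
\begin{equation}\tag{$\ast$}
\dim\bigl(S^2H^0(C,K_C)\bigr)^G=r-3 .
\end{equation}
They listed the data with $r>3$ and $g\leq 9$ satisfying $(\ast)$. Thirteen are non-abelian, and none has genus $8$ or $9$. Conti, Ghigi and Pignatelli \cite{CGP} found no further data for $g\leq 100$. Moonen \cite{Mo} proved that $(\ast)$ is necessary for cyclic groups; see \cite{MZ} for abelian groups.

These results concern the whole variety $\zgm$. To count CM Jacobians one must also exclude special subvarieties \emph{inside} it. For $g\geq 8$ this was done by Lu and Zuo \cite{LZ} for hyperelliptic curves and by K.~Chen, Lu and Zuo \cite{CLZ} for superelliptic curves. Here we treat non-abelian groups.
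\end{say}

\begin{teo}\label{A}
Let $\datum$ be a datum of genus $g\geq 8$ with $G$ non-abelian, and assume that $(G,\mm)$ is not in Table \ref{tab}. Then $\zgm$ contains no positive-dimensional special subvariety that meets $\jac$.
\end{teo}

\begin{table}[h]
\caption{The eight possible exceptions}\label{tab}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$G$&$\mm$&$g$&$G$&$\mm$&$g$\\ \hline
$A_4$&$(2^2,3^4)$&11&$A_5$&$(2^2,3,5)$&15\\
$S_4$&$(2^3,3^2)$&11&$A_5$&$(2^2,3^2,5)$&35\\
$S_4$&$(2^2,3,4^2)$&15&$A_5$&$(2^2,3,5^2)$&39\\
$S_4$&$(2^2,3^2,4^2)$&23&$A_5$&$(2^2,3^2,5^2)$&59\\ \hline
\end{tabular}
\end{table}

The bound is sharp, since family (40) of \cite{FGP} is a Shimura curve with $g=7$ and $G=\operatorname{SL}(2,\mathbb F_3)$. For abelian groups the proof gives a weaker bound.

\begin{teo}\label{B}
The conclusion of Theorem \ref{A} holds for abelian $G$ if $g\geq 22$. In particular it holds for every datum of genus $g\geq 60$.
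\end{teo}

\begin{cor}\label{CM}
Let $g\geq 8$ and $g\notin\{11,15,23,35,39,59\}$. Only finitely many curves of genus $g$ with CM Jacobian are non-abelian Galois coverings of $\PP^1$. If moreover $g\geq22$, the word ``non-abelian'' can be dropped.
\end{cor}

\begin{say}
One expects Theorem \ref{A} to hold for every datum with $g\geq 8$. We do not prove this. Table \ref{tab} is a limit of the method and not a list of examples, and abelian groups with $8\leq g\leq 21$ are not treated.

We use the first sections of \cite{Ch} and its reduction to curves. The statements needed are recalled in \ref{setup} and Theorem \ref{chen}. A Shimura curve lifts to the moduli space of curves with or without ramification. In the unramified case \cite{Ch} bounds the rank of the Higgs field by $4$, and we obtain $g\leq7$ by studying collisions of branch points. The ramified case is the source of the bound $1000$ in \cite{Ch}. We do not use that part of \cite{Ch}, and rely instead on the group action. Lemma \ref{neck} is in the spirit of the restrictions on the dual tree in \cite{Ch}. Lemma \ref{hyp} is a Castelnuovo--de Franchis argument of the kind used in \cite{LZ}, and Lemma \ref{exists} follows ideas from the theory of Shimura--Teichm\"uller curves \cite{Moe}.
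\end{say}

\begin{say}
The paper is organized as follows. In \S\ref{s2} we describe the family of coverings over a Shimura curve. In \S\ref{s3} we determine its singular fibres of compact type. The unramified case is settled in \S\ref{s4} and the ramified case in \S\ref{s5}. The main statements are deduced in \S\ref{s6}.
\end{say}

\section{Galois coverings over a Shimura curve}\label{s2}

\begin{say}\label{setup}
Let $\mathsf Z\subset\zgm$ be a Shimura curve meeting $\jac$. We recall the set-up of \cite[\S\S2--3]{Ch}. The curve $\mathsf Z$ is traced out by the Jacobians of a stable family $\pi\colon X\to B$ with level structure, over a smooth projective curve. Let $\Sigma\subset B$ be the set of \emph{cusps}, where the fibre is not of compact type, and put $B^0=B\setminus\Sigma$. We may replace $B^0$ by finite \'etale coverings.

The variation $R^1\pi_*\R$ is the sum of a unitary variation and of $\mathbb L\otimes T$. Here $\mathbb L$ is the uniformizing variation of $\mathsf Z$ and $T$ is an orthogonal local system of rank $a\geq1$. Accordingly $\pi_*\omega=A\oplus U$, where $A=\mathbb L^{1,0}\otimes T$ has slope $\mu>0$ and $U$ is spanned by the forms with constant periods. Let $b\in B^0$ and $H=\bigoplus_Y H^0(Y,K_Y)$, where $Y$ runs over the components of $X_b$.
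\begin{enumerate}
\item[(a)] There are a local coordinate $t$, an integer $e\in\{1,2\}$ and a symmetric form $M$ on $H$ such that
\[H^{1,0}(X_t)=\{\alpha+t^eM(\alpha,\cdot):\alpha\in H\}\subset H\oplus H^*.\]
The form $M$ has rank $a$, and all its non-zero singular values are $1$. We call $b$ \em ramified \em if $e=2$. If no point is ramified, then $2\mu=\deg K_B(\Sigma)$. This is so if the general fibre is hyperelliptic.
\item[(b)] If $e=1$, then $X_b$ has no rational component. If $e=2$, then $X_b$ has an involution $\sigma$ that acts as $-1$ on $H$ and fixes all nodes. A node between components of positive genus has local equation $xy=t^e$.
\item[(c)] The block of $M$ between the two sides of a node has rank one. If the component through the node on one side has positive genus, the corresponding factor is evaluation at the node on that component. If $e=1$, the blocks between disjoint components vanish. If $e=2$, the blocks between the components attached at points $p_i$ of a rational component are $c_ic_j(p_i-p_j)^{-2}\operatorname{ev}_i\otimes\operatorname{ev}_j$, with $c_i\neq0$.
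\item[(d)] A component of genus $h\geq1$ carries at most $2h+1$ nodes.
\end{enumerate}
\end{say}

\begin{teo}[{\cite[Thm.~1.4, Prop.~2.1, Thm.~4.1]{Ch}}]\label{chen}
\leavevmode
\begin{enumerate}
\item A positive-dimensional special subvariety that lies in the closure of $\jac$ and meets $\jac$ contains a Shimura curve that meets $\jac$.
\item In the situation of \ref{setup} one has $g\leq 5a+2$.
\item If no point is ramified, then $a\leq4$ and $g\leq21$. If moreover $\Sigma\neq\emptyset$, then $a\leq3$.
\end{enumerate}
\end{teo}

\begin{say}\label{rho}
From now on $g\geq8$, so $a\geq2$. Because of the level structure, $G$ acts on the whole family, and it preserves $A$, $U$ and $M$. For a representation $V$ put $\rho_V=\operatorname{rk}(A\otimes V)^G$. Then $(\pi_*\omega\otimes V)^G$ has degree $\rho_V\mu$.

At a cusp, $U$ specializes to the forms on the normalization of the fibre, and $A$ to $H^1$ of the dual graph. So if $\Sigma\ne\emptyset$, Galois conjugate representations have the same $\rho_V$.
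\end{say}

\begin{say}
Let $N\subset G$ be a subgroup and $V$ a representation of $N$. After a base change, $Y=X/N$ is a stable family marked by the branch sections $P_i$. Put $\psi_i=-P_i^2\geq0$, and let $\lambda_Y$ be the degree of the Hodge bundle of $Y$. Each node $\nu$ of a fibre of $Y$ has a thickness $\ell_\nu$ and a local monodromy $x_\nu\in N$. Put
\[w(x)=\{x\}(1-\{x\}),\]
and let $w_V(\gamma)$ be the sum of the $w(x)$ over the eigenvalues $e^{2\pi ix}$ of $\gamma$ on $V$. The Grothendieck--Riemann--Roch theorem gives (see \cite{BR,Chi})
\begin{equation}\label{deg}
\deg(\pi_*\omega\otimes V)^N=\lambda_Y\dim V+\frac12\sum_i\psi_iw_V(x_i)-\frac12\sum_\nu\ell_\nu w_V(x_\nu).
\end{equation}
Under a base change, $\mu$ is understood to be multiplied by the degree.
\end{say}

\begin{lemma}\label{hyp}
Suppose that a family of hyperelliptic curves of genus $h$ has a period map as in \ref{setup}(a), with $M$ of rank $c\geq1$. Then $h\leq c+1$.
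\end{lemma}

\begin{proof}
Assume $h\geq c+2$ and work near a general fibre. The Kodaira--Spencer class is a functional $\xi$ on binary forms of degree $2h-2$, and the Higgs field is the Hankel form $\xi(PQ)$ in degree $h-1$. By Sylvester's theorem its kernel consists of the multiples of a form $\delta$ of degree $c$, and $\xi$ kills all multiples of $\delta$. So $\partial_t$ lifts to an invariant meromorphic vector field $v$ along the fibre, with vertical polar part bounded by $\delta$.

A form in the kernel has constant periods, so it extends to a closed anti-invariant form $\tilde\omega$ on the total space. The function $\tilde\omega(v)$ is holomorphic and anti-invariant, hence zero. Thus all the $\tilde\omega$ define the same foliation, and their ratios are first integrals. Therefore they map all fibres onto one fixed rational normal curve. If $z$ is a coordinate on it, then $\tilde\omega=R\,dz$, and $R$ is independent of $t$ because $\tilde\omega$ is closed. So the branch points are constant, which contradicts $c\geq1$.
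\end{proof}

\section{Fibres of compact type}\label{s3}

\begin{say}\label{tree}
Let $b\in B^0$ with $X_b$ singular. An element that fixes a node and both its branches acts on them by inverse characters. Hence the stabilizer of a component acts faithfully on it. The group $G$ fixes a point of the dual tree. The stabilizer of any other vertex $Y$ fixes the node leading towards that point, so it is cyclic. It is non-trivial, since $Y$ and the components beyond it form a curve of positive genus, while $X_b/G$ has genus $0$.

A cyclic group acts freely on $\PP^1$ minus two points, and a rational component has at least three nodes. It follows that a rational component has non-cyclic stabilizer, and so it is the fixed vertex.

Suppose that $G$ is not cyclic. Either $G$ fixes a unique component $C$, the \emph{centre}, or it exchanges the two sides of a node. The \emph{limbs} are the connected components of $\overline{X_b\setminus C}$ in the first case, and the two sides in the second.
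\end{say}

\begin{lemma}\label{neck}
Let a limb of genus at least $2$ be attached at the point $p_1$ of its component $Y_1$ to the point $p$ of a component $Y$. Then there is a family of forms $\omega_t$ with zero periods outside the limb, with a primitive which, divided by a power of $t$, converges on $Y\setminus\{p\}$ to a function $f$ as follows.
\begin{enumerate}
\item Its only pole is $p$, of order $n\in\{2,3\}$. If $n=3$, it has no term $x^{-2}$ in a coordinate $x$ that linearizes the stabilizer of $p$ on $Y$.
\item $df$ vanishes at the other nodes of $Y$.
\item If $g(Y_1)\geq2$, then $n$ is the second gap at $p_1$. If $g(Y_1)=1$, one may fix another node $p_1'\in Y_1$, and $n=3$ if and only if $p_1'-p_1$ is $2$-torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a remark. Let $F$ be holomorphic near a node $xy=t^m$ and near the whole side with coordinate $y$. Write
\[F=c(t)+\sum_{j\ge1} a_j(t)x^j+\sum_{j\ge1} b_j(t)y^j,\]
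and suppose $a_{n_0}(0)\neq0$. The polar part of $F$ on that side is $\sum a_j(t)t^{mj}y^{-j}$. Subtract the value of $F$ along a section through that side and divide by the highest possible power of $t$. The limit is non-constant, and its only pole is at the node, of order at most $n_0$.

If $g(Y_1)\geq2$, let $\alpha$ be a form on $Y_1$ of least positive order at $p_1$. If $g(Y_1)=1$, let $\alpha$ be a form on the component attached at $p_1'$ that does not vanish at this node. We can take $\alpha$ to be an eigenvector for the stabilizer $K'\neq1$ of its component. By \ref{setup}(c), the form $\omega_t$ with class $\alpha+t^eM(\alpha,\cdot)$ has zero periods outside the limb.

In the elliptic case we divide $\omega_t$ by $t^e$. Its periods on the $Y_1$-side of $p_1'$ are $O(t^e)$, so its limit on $Y_1$ exists. This limit has a double pole at $p_1'$ and no other pole.

In both cases the limit on $Y_1$ has order $n_0-1\leq2$ at $p_1$. The remark gives $f$ with a pole of order $n\leq n_0$. By equivariance, only terms $x^{-j}$ with $j\equiv n_0\pmod{|K'|}$ occur. If $df$ did not vanish at another node, the remark would produce a function of degree one on a curve of positive genus. This proves (2).

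The value $n=1$ is impossible, by (2) if $Y$ is rational. So $n=n_0$, and (1) and (3) follow.
\end{proof}

\begin{prop}\label{star}
Let $b\in B^0$ with $X_b$ singular. Assume that $G$ is non-abelian or that $X_b$ has a rational component. Then $X_b$ consists of a centre $C$ and of elliptic tails attached to $C$.
\end{prop}

\begin{proof}
Suppose first that $G$ exchanges the two sides of a node, so that $(Y,p)\cong(Y_1,p_1)$ in Lemma \ref{neck}. If $g(Y)\geq2$, a gap would be a pole order. If $g(Y)=1$, the second node is a critical point of $f$. But $f=\wp'$ if this point is $2$-torsion, and $f=\wp$ if it is not. Both are absurd, so there is a centre $C$.

Suppose that a limb of genus at least $2$ is attached at $p\in C$. Let $p'\neq p$ lie in the orbit of $p$, and let $K,K'$ be the stabilizers. Let $f$ be as in the lemma, and let $f',\omega'_t$ be the translates belonging to $p'$. The primitive of $\omega_t$ is single-valued on the limb at $p'$. By Cauchy's theorem, its product with $\omega'_t$ has zero integral around the neck at $p'$. In the limit $\operatorname{Res}_{p'}f\,df'=0$. Also $df(p')=0$. For $n=2$ this would make $f-f(p')$ vanish to order $3$. So $n=3$, and in a linearizing coordinate at $p'$
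\begin{equation}\label{loc}
f-f(p')=c\,x^2+O(x^4),\qquad c\neq0 .
\end{equation}

If $C$ is rational, then $f$ is a cubic polynomial, so there are exactly three nodes. They form one orbit, say $\infty,\pm1$, and $f=z^3-3z$. With $x=(z-1)/(z+3)$ we get $f-f(1)=48x^2+160x^3+\cdots$, against \eqref{loc}.

If $C$ is elliptic, then $f=\wp'$, and \eqref{loc} gives $\wp''=\wp''''=0$ at $p'$. As $\wp''''=12(\wp'^2+\wp\wp'')$, the function $\wp'$ would have a double zero.

Let $g(C)\geq2$. Then $f$ is an eigenfunction of $K$ up to a constant. An element of order $3$ in $K$ would make $f$ a cyclic covering, against \eqref{loc}. So $3\nmid|K|$. If $\gamma\in K\cap K'$ rotates by $\zeta$ at $p$ and by $\zeta'$ at $p'$, then \eqref{loc} and its analogue for $f'$ give $\zeta'^2=\zeta^{-3}$ and $\zeta^2=\zeta'^{-3}$. Hence
\begin{equation}\label{five}
\zeta^5=1,\qquad \zeta'=\zeta .
\end{equation}
If the orbit had two points, $K$ would be central and $G$ abelian. So there are at least three pencils $|3p|$, and they are distinct by \eqref{loc}. This forces $g(C)\leq3$.

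In genus $2$ and $3$ no non-abelian group of automorphisms has order divisible by $5$, so $K\cap K'=1$. If $7$ divides $|K|$, then $C$ is the Klein quartic and $K$ has a normalizer of order $21$ in $G$. This gives a point $p'$ with $K'=K$, which is excluded.

Thus $K'$ contains an involution $\gamma$, and $\gamma p\ne p$. The function $f-\gamma^*f$ has degree $6$. It vanishes at all fixed points of $\gamma$, and to order at least $5$ at $p'$. So $\gamma$ has two fixed points and $g(C)=2$. The hyperelliptic involution moves $p$, so it is not in $G$, by \eqref{five}. Every $(\Z/2)^2$ acting in genus $2$ contains the hyperelliptic involution. Hence $G$ is a non-abelian subgroup of $\operatorname{PGL}_2(\C)$ without $(\Z/2)^2$, and so $G=S_3$.

Now $C$ is a curve $y^2=z^6+cz^3+1$, and $p$ lies over $z=1$. Put $z=e^{2i\vartheta}$, and let $Y$ be the multiple of $yz^{-3/2}$ with $Y(p)=1$. Near $\vartheta=0$ and near $\vartheta=2\pi/3$ it has the same expansion $1-\kappa\phi^2/2+\cdots$ in the increment $\phi$. Up to scale
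\[f=\frac{Y+\alpha\cos3\vartheta+\beta\cos\vartheta}{\sin^3\vartheta},\qquad\alpha+\beta=1,\quad 9\alpha+\beta=\kappa .\]
Condition \eqref{loc} at $\vartheta=2\pi/3$ reads
\[\tfrac\beta2\cos\phi\,(1+\tan^2\phi)=\bigl(Y+\alpha\cos3\phi-\tfrac\beta2\cos\phi\bigr)\bigl(1+\tfrac19\tan^2\phi\bigr)+O(\phi^4).\]
The constant term gives $\alpha=0$ and $\beta=\kappa=1$. Then the term in $\phi^2$ gives $1=1/9$.
\end{proof}

\begin{say}\label{tails}
Let an elliptic tail have stabilizer $K$ of order $k$. The branch points lying on its image have local monodromies conjugate to the following elements of $K$:
\begin{center}
\begin{tabular}{ll}
$k=2$: three times the involution;&$k=3$: twice the same generator;\\
$k=4$: a generator and its square;&$k=6$: elements of orders $2$ and $3$.
\end{tabular}
\end{center}
If $k>2$, the diagonal entry of $M$ on the tail vanishes, by invariance.
\end{say}

\section{The unramified case}\label{s4}

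\begin{teo}\label{unr}
If $G$ is non-abelian and $g\geq8$, then $B^0$ has a ramified point.
\end{teo}

In this section we assume the contrary. Then $2\leq a\leq4$. By Lemma \ref{hyp}, the general fibre is not hyperelliptic. The ramification points of $X\to X/G$ form an \'etale covering of $B^0$, so we may assume that they are sections.

\begin{lemma}\label{exists}
Some fibre over $B^0$ is singular.
\end{lemma}

\begin{proof}
Otherwise the period disc $|t|<1$ lifts to Teichm\"uller space. By Royden's theorem \cite{Ro}, $\partial_t$ at $0$ is represented by a Beltrami differential $\beta$ with $\|\beta\|_\infty\leq1$. There is a real form of $A_b$ on which $\int\beta\omega^2=M(\omega,\omega)=\int|\omega|^2$. For each such $\omega\neq0$ we get $\beta=\bar\omega/\omega$. So the ratio of two of them is real-valued, hence constant. This contradicts $a\geq2$.
\end{proof}

\begin{lemma}\label{orbits}
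Let $b\in B^0$ with $X_b$ singular. An orbit of tails has $\tau=|G|/k\leq4$ elements. If $M$ vanishes on these tails, then $a=4$. If moreover $\tau=4$, then $C$ is hyperelliptic and the four nodes form two conjugate pairs. Finally, if $a\leq3$, then $G=S_3$, there are exactly three tails, and $\rho_{\sgn}=1$.
\end{lemma}

\begin{proof}
By \ref{setup}(d) we have $g(C)\geq3$. Let $n_1$ be the number of tails on which the diagonal entry of $M$ is non-zero. Let $W$ be the span of the evaluations of $H^0(K_C)$ at the nodes of the other tails. By \ref{setup}(c) and Gaussian elimination,
\[4\geq a\geq n_1+2\dim W .\]
By Clifford's theorem at most four points lie on a line in canonical space. If there are four, they form two hyperelliptic pairs or $C$ is a plane quartic. In the latter case $n_1=0$ and $g=7$.

Suppose that $M$ vanishes on an orbit of tails whose evaluations span a one-dimensional space. Then $\tau=2$, and $G$ has a character that is faithful on a subgroup of index two. So $G$ is abelian, which is excluded. This proves the first three claims.

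If $a\leq3$, all tails are counted by $n_1$, so $k=2$. Then $\tau=3=a$ and $G=S_3$. Moreover $A$ is isomorphic to the representation on the tails, which contains the sign character once.
\end{proof}

\begin{prop}\label{cusp}
There is no cusp.
\end{prop}

\begin{proof}
Otherwise $a\leq3$, so $G=S_3$. At each singular fibre over $B^0$ exactly three branch points collide, all of order $2$. The family $Y=X/(\Z/3)$ has Higgs field of rank one, so its genus $h$ is $1$ or $2$ by Lemma \ref{hyp}. If $r_3$ branch points have order $3$, then $g=3h-2+2r_3$. Hence $r_3\geq2$.

Since there is a cusp, the non-unitary part of $R^1$ is defined over $\Q$. This gives a map $\varphi\colon Y\to E$, odd for the hyperelliptic involution, to a semistable elliptic fibration with Hodge degree $\mu=\frac12\deg K_B(\Sigma)$. The trivial lattice of $E$ has rank $2+12\mu-|\Sigma|=10\mu+2g(B)=h^{1,1}$. So all sections of $E$ are torsion \cite{Sh}, in particular the images of the ramification sections.

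If $h=1$, then $Y=E$. At a singular fibre over $B^0$, the sections through the centre then meet in a smooth fibre of $E$. This is impossible for distinct torsion sections.

Let $h=2$. Consider the dual trees of the marked fibres of $X/G$, with edge lengths $\ell_\nu$. We put a probability measure on each tree. Over $B^0$, the mass of a vertex is proportional to the degree of $\varphi$ above it. At a cusp, the dual graph of $Y$ has a single cycle, which lies over the segment separating two Weierstrass points from the other four. There we take the uniform measure on this segment.

For a point $s$ inside an edge, choose one of its two sides. Let $m(s)$ be the mass of that side, and let $\epsilon_j(s)$ be $1$ if $P_j$ lies on it and $0$ otherwise. We claim that
\begin{equation}\label{pair}
\sum_{b\in B}\int(\epsilon_i-m)(\epsilon_j-m)\,ds=0\qquad(i\neq j).
\end{equation}
Indeed, take $N$ sufficiently divisible. Pass to a base change and a semistable model on which $E[N]$ consists of sections and $\varphi$ is a morphism. Then $\varphi^*E[N]$ descends to a multiple of a $\Q$-divisor $\Theta$ of fibre degree $1$ on the family of lines. Torsion sections are disjoint and have square $-\mu$. Hence $\Theta^2$ and $\Theta\cdot P_j$ are $O(\mu/N^2)$, while $P_i\cdot P_j=0$.

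On a family of genus $0$, the number $-(P_i-\Theta)(P_j-\Theta)$ is the left side of \eqref{pair}, computed with the degrees of $\Theta$ on the components as masses. At a cusp, $\varphi$ is linear along the cycle and constant on the trees attached to it. So these masses converge to our measures as $N\to\infty$, and \eqref{pair} follows.

Let $L$ be the total length of the segments at the cusps. For a singular fibre over $B^0$, let $\ell$ be the length of the edge and $m$ the mass of the tail. Sum \eqref{pair} over the $15$ pairs of Weierstrass points. A segment contributes $7/3-8/6=1$ times its length, and the other edges at cusps contribute non-negatively. So
\[\sum\ell\,(3-15m+15m^2)+L\leq0 .\]
For two branch points of order $3$, \eqref{pair} gives $\sum\ell m^2\leq L/6$. Hence $\sum\ell\,(3-15m+21m^2)\leq0$. The quadratic is always positive, and the sum is non-empty by Lemma \ref{exists}. This is a contradiction.
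\end{proof}

\begin{proof}[Proof of Theorem \ref{unr}]
Now $B^0=B$. Contracting the tails in $X/G$ gives a $\PP^1$-bundle with sections $P_1,\dots,P_r$, which meet only as described in \ref{tails}. On this bundle put $y_j=P_j^2/2$, so that
\[P_i\cdot P_j=y_i+y_j .\]
The set $J=\{j:y_j\geq0\}$ omits at most one index, so the $x_j$ with $j\in J$ generate $G$. Call $P_i$ \emph{moving} if $y_i>0$. Of two sections that meet, one is moving. A moving section meets every other $P_j$ with $j\in J$.

\emph{Case 1: some tail has $k=3$.} By Lemma \ref{orbits}, $G$ has order $6$ or $12$. It is not $A_4$, which preserves no partition of four points into pairs. So $G$ has a normal subgroup $\Z/3$. Some section of order $3$ is moving, so by \ref{tails} every $x_j$ with $j\in J$ centralizes $\Z/3$. Then $G$ is abelian, a contradiction.

\emph{Case 2: no tail has $k=3$, but some tail has $k=2$.} Then $|G|\leq8$, and some $P_i$ with $x_i$ an involution is moving. Every $x_j$ with $j\in J$ is conjugate to $x_i$, or has order $4$ and square conjugate to $x_i$. Such elements do not generate $D_4$.

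Let $G=S_3$. At most one branch point has order $3$, so $X/(\Z/3)$ has genus at least $3$. It has a reducible fibre of compact type, so $\rho_{\sgn}\geq1$. Then $\rho_{\sgn}\geq2$ by Lemma \ref{hyp}. Let $V$ be the irreducible representation of degree $2$. All $x_\nu$ are involutions, so \eqref{deg} gives $\rho_V\geq\rho_{\sgn}$. Thus $a\geq6$, a contradiction.

Let $G=Q_8$, with $s\geq3$ branch points of order $2$ and $s'$ of order $4$. Since $X$ is not hyperelliptic, $s'\geq4$. The sections of order $4$ are disjoint, so their cross-ratios are constant.

Let $V$ be the irreducible representation of degree $2$. On a general fibre, $(H^0(K)\otimes V)^G$ has dimension $r-2$. It is the space of sections of a bundle $\OO(e_1)\oplus\OO(e_2)$ on $\PP^1$, whose determinant is the bundle $\OO(r-4)$ of invariant quadratic differentials. Counting zeros of forms gives
\[8e_i\leq2g-2=4s+6s'-16<8(r-4).\]
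Hence $e_1,e_2\geq1$.

The Higgs field on this space is the determinant followed by the Kodaira--Spencer class $\xi$. Its rank $\rho_V$ is even and at most $2$. It is non-zero, since the forms on the tails are $V$-isotypic. So the Hankel form of $\xi$ on $H^0(\OO(e_1))\times H^0(\OO(e_2))$ has rank one, and $\xi$ is evaluation at a point. Since $\xi$ kills the differential with poles at four points of order $4$, this point is a branch point. Therefore the other $r-1$ branch points have constant cross-ratios, and no three points can collide. This is a contradiction.

\emph{Case 3: all tails have $k=4$ or $k=6$.} Of two sections that meet, exactly one has order $2$. So no three sections meet pairwise. Hence exactly one section, say $P_1$, is moving, and the others are constant sections of $\PP^1\times B$.

Thus $P_1$ is a map $B\to\PP^1$ of some degree $y$. It is \'etale away from the constant branch points, because the period map is an immersion. By \ref{setup}(b) it has ramification index $k$ over them. Lifting the arcs from $P_1(b)$ to these points shows that $x_1$ commutes with every $x_j$. So $x_1$ is central.

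If $x_1$ has order $4$, then $G=\langle x_1\rangle$. If it has order $3$, then $G$ is generated by involutions, so $x_1\in Z(G)\cap[G,G]$. This is impossible by transfer, since $|G|\leq24$ and so the Sylow $3$-subgroups are abelian.

Hence $x_1$ is an involution. Let $s_3$ and $s_4$ be the numbers of branch points of order $3$ and $4$, and put $d=|G|/2$. We have $s_3+s_4\geq3$, and $a=4$ by Lemma \ref{orbits}. Moreover $\psi_1=(r-3)y$, and $\psi_j=y$ for $j\neq1$. Riemann--Hurwitz for $P_1$, and \eqref{deg} for the regular representation, give
\[2\mu=y\bigl(\tfrac34s_4+\tfrac56s_3-2\bigr),\qquad 4\mu=\tfrac{d}{8}\,y\bigl(s_4+\tfrac89s_3-2\bigr).\]
By Lemma \ref{orbits}, $d\in\{4,6,8\}$ if $s_4>0$, and $d\in\{6,9,12\}$ if $s_3>0$. The solutions are
\[(d,s_4,s_3)=(4,3,0),\ (6,2,1),\ (12,0,3),\ (8,4,0),\]
with $g=4,5,7,13$. The first three are the signatures of families (36), (39) and (40) of \cite{FGP}. In the last case $\tau=4$, so the centre is hyperelliptic of genus $9$, and $x_1$ has $16$ fixed points on it. But an involution of such a curve has $20$ fixed points or at most $4$.
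\end{proof}

\section{The ramified case}\label{s5}

Fix a ramified point $b$. In \ref{rat} and \ref{hyplist} the group $G$ may be abelian.

\begin{prop}\label{rat}
The fibre $X_b$ has no rational component.
\end{prop}

\begin{say}
Assume the contrary. By \ref{tree} and Proposition \ref{star}, $G$ is a non-cyclic group of rotations of a sphere. There are $g$ elliptic tails, attached at points with stabilizer of order $2$, $3$, $4$ or $6$.

Identify $H$ with the sum of the tangent lines at these points. By \ref{setup}(c) we may take the off-diagonal part of $M$ to be $-2\,dz\,dz'/(z-z')^2$. The Hodge metric differs from the round one by a constant on each orbit $O_i$. So in orthonormal bases the blocks of $M$ have the form $DND$, where $N$ is computed in the round metric, $D=\diag(\sqrt{\alpha_i})$ and $\alpha_i>0$.

We show that the non-zero singular values cannot all be equal to one number $s$. Under that assumption, an invertible block has orthogonal rows of norm $s$.
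\end{say}

\begin{proof}[Proof of Proposition \ref{rat} for $G=D_n$]
Let $O_0$ and $O_1$ be the orbits $\{\zeta^n=1\}$ and $\{\zeta^n=-1\}$, with frames $z\partial_z$. For $0\leq j\leq n$,
\[\sum_{l=1}^{n-1}\frac{\cos(2\pi jl/n)}{1-\cos(2\pi l/n)}=\frac{n^2-1}6-j(n-j).\]
Put $u=n/2-j$. The Fourier modes $j$ and $-j$ are then paired by
\[M_j=D\begin{pmatrix}u^2-\delta_0&nu\\nu&u^2-\delta_1\end{pmatrix}D,\]
where $\delta_0,\delta_1\in\C$ do not depend on $j$. If only one of the two orbits carries tails, we keep one diagonal entry. Tails at the poles affect only the modes $j=\pm1$.

\emph{One equatorial orbit.} Either $n\geq8$, or $n=6$ and there are polar tails. The numbers $|u^2-\delta_0|$ for $j\neq\pm1$ take at most one non-zero value. This is impossible for four values of $u^2$, and also for the values $9,1,0$.

\emph{Two equatorial orbits, no polar tails.} Here $n\geq4$. For $u\neq0$, a block of rank $2$ requires
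\begin{equation}\label{orth}
\alpha_0(u^2-\delta_0)+\alpha_1(u^2-\bar\delta_1)=0,
\end{equation}
which holds for at most one $u>0$. Suppose that the rank is $1$ at $u_1>u_2>0$. Then $\delta_0,\delta_1$ are the roots of $X^2+(n^2-u_1^2-u_2^2)X+u_1^2u_2^2$. They are negative, because $u_1+u_2<n$. So the singular value $\sum\alpha_i(u^2-\delta_i)$ is different at $u_1$ and $u_2$, which is excluded.

Hence $u$ takes at most two positive values, so $n=4$. One of the values $u^2=1,4$, say $v$, satisfies \eqref{orth}, and the other gives rank $1$. These two conditions force the $\delta_i$ to be real. The trace of $M_j$ is then $(\alpha_0+\alpha_1)(u^2-v)$, so $s=3(\alpha_0+\alpha_1)$. At $u=0$ the trace is not an integral multiple of $s$, a contradiction.

\emph{Two equatorial orbits and polar tails.} Put $\beta=n^2/2+n$, and let $\alpha$ be the weight of the poles. With suitable frames at the poles, the modes $j=1$ and $j=0$ give
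\[N_1=\begin{pmatrix}c_0&\beta-2n&\sqrt{2n}\\ \beta-2n&c_1&\sqrt{2n}\\ \sqrt{2n}&\sqrt{2n}&-1\end{pmatrix},\qquad
N_0=\begin{pmatrix}c_0+n-1&n^2/2\\ n^2/2&c_1+n-1\end{pmatrix}.\]
Suppose that $M_1=DN_1D$ is invertible. By orthogonality of the rows it is real. Its off-diagonal entries are positive, so $M_1=s(2vv^T-1)$ for a unit vector $v$. The vector $z=(\alpha_0^{-1/2},-\alpha_1^{-1/2},0)$ is orthogonal to $v$. Thus $M_0(z,z)=M_1(z,z)-2=-s|z|^2-2$, which is impossible.

So $M_1$ is singular. Then $c_0+2n=\beta\lambda^2$ and $c_1+2n=\beta\lambda^{-2}$ for some $\lambda$, and $M_1=pp^T-qq^T$ with
\[p=\sqrt\beta\,(\lambda\sqrt{\alpha_0},\lambda^{-1}\sqrt{\alpha_1},0),\qquad q=(\sqrt{2n\alpha_0},\sqrt{2n\alpha_1},-\sqrt\alpha).\]
Its two singular values agree only if $|p|=|q|$ and $\langle p,q\rangle$ is real. In that case $s^2=|p|^4-\langle p,q\rangle^2$.

If $M_0$ is invertible, orthogonality of its rows gives $|p|^2=(n+1)(\alpha_0+\alpha_1)<|q|^2$. If $M_0$ is singular, then $\beta(\lambda^2+\lambda^{-2})=n^2+n+1$. So $|\lambda|=1$ and $\lambda\notin\R$, whence $\alpha_0=\alpha_1$. Now $M_0$ gives $s^2=n^4\alpha_0^2$, while $M_1$ gives $s^2=(n^4-2n^2-2n)\alpha_0^2$.
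\end{proof}

\begin{proof}[Proof of Proposition \ref{rat} for $G=A_4,S_4,A_5$]
For $x\neq y$ on the unit sphere put $t=\langle x,y\rangle$. Use frames tangent and normal to the geodesic from $x$ to $y$. In these frames $\operatorname{Re}M$ has matrix $(1-t)^{-1}\diag(-1,1)$, and the orthogonal projection $T_x\to T_y$ is $\diag(t,1)$.

We compute the block of the rotation representation $\R^3$. Each orbit $O_i$, of size $n_i$, contains the copy of $\R^3$ given by orthogonal projection to the tangent planes. The orbit $O_0$ with stabilizers of order $2$ contains a second copy, indexed by $*$. It is obtained by also reflecting each $T_x$ in one of the two mirrors of the polyhedron through $x$, chosen equivariantly.

For $x\in O_0$, let $\phi$ be the angle from the geodesic $xy$ to the chosen mirror at $x$. If $y\in O_0$, let $\phi'$ be the corresponding angle at $y$. For a fixed $x\in O_0$ put
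\[\sigma_i=\sum_{y\in O_i\setminus\{x\}}\frac{1+t}{1-t}\cos2\phi,\qquad \nu=\frac12\sum_{y\in O_0\setminus\{x\}}\cos(2\phi+2\phi').\]
Taking traces of products of the matrices above gives
\[N_{ii}=\frac{n_i-1}2,\quad N_{ij}=\frac{\sqrt{n_in_j}}2,\quad N_{**}=\nu,\quad N_{0*}=\eps:=\delta-\frac{\sigma_0}2,\]
and $N_{i*}=\kappa_i:=-\frac12\sqrt{n_0/n_i}\,\sigma_i$ for $i\neq0$. Here $\delta\in\C$ is the diagonal entry of $M$ on $O_0$. The other entries have no imaginary part, by mirror symmetry. The standard coordinates of the polyhedra give:
\begin{center}
\begin{tabular}{|c|c|c|c|l|}
\hline
$G$&$n_0$&$\nu$&$\sigma_0$&$(n_i,\kappa_i)$\\ \hline
$A_4$&$6$&$3/2$&$0$&$(4,3\sqrt2),\ (4,-3\sqrt2)$\\
$S_4$&$12$&$35/18$&$-22/9$&$(6,-5\sqrt2),\ (8,14\sqrt6/3)$\\
$A_5$&$30$&$209/90$&$232\sqrt5/45$&$(20,-19\sqrt{30}/3)$\\ \hline
\end{tabular}
\end{center}
Put $T_\pm=(n_0-1)/2\pm\nu$. We go through the possible sets of orbits carrying tails.

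\emph{Two orbits other than $O_0$.} The block is real and invertible, with positive trace and negative determinant. So its singular values differ. Restricting to $A_4$, this also covers the single orbit of size $8$.

\emph{One orbit, of size $12$, $20$ or $30$.} With $D=1$ we have
\[as^2=n_i\Bigl(|\delta|^2+\sum_{y\neq x}(1-t)^{-2}\Bigr),\]
and the inner sum is rational. For size $20$ we have $\delta=0$ and $s=19/2$, and we get $a=5150/361\notin\Z$. For $O_0$ the two rows have different norms, so the block has rank one. Then $s=T_+$ and $\eps^2=(n_0-1)\nu/2$. Since $\eps\sigma_0$ is irrational, so is $\delta^2$, a contradiction.

\emph{$O_0$ and one more orbit $O_1$.} In all four cases, the Schur complement of $N_{11}$ has two negative diagonal entries. If $N$ is singular, it is therefore real and indefinite of rank $2$. Then $DND$ should have trace $0$, but its diagonal is positive.

If $N$ is invertible, orthogonality of the rows makes it real, and $DND$ has trace $s$. The rows $0$ and $*$ have equal norms, so $\alpha_0T_+T_-=\alpha_1(\kappa_1^2-n_0n_1/4)$. Equating the trace with the norm of row $1$ now gives
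\[(n_1-1)T_++\bigl(\kappa_1^2-n_0n_1/4\bigr)T_+/T_-=\kappa_1^2+n_0n_1/4 .\]
In all four cases the left side is larger.

\emph{Three orbits.} Here $G=A_4$ or $S_4$. The Schur complement of the block with indices $1,2$ has diagonal entries of opposite signs. If $N$ is singular, its kernel is therefore spanned by one vector $v$, and $v_0/v_*\notin\R$. Since $\kappa_1\kappa_2<0$, the pair $(v_1,v_2)$ is obtained from $(v_0,v_*)$ by a real invertible matrix. So $v_1/v_2\notin\R$. The Hermitian product of rows $1$ and $2$ of $DND$ is then non-real, although both rows are real.

If $N$ is invertible, rows $1,2$ are orthogonal and rows $0,*$ have equal norms. This means
\begin{align*}
A_4&:&\alpha_1+\alpha_2&=4\alpha_0,&12(\alpha_1+\alpha_2)&=4\alpha_0;\\
S_4&:&5\alpha_1+7\alpha_2&=\tfrac{104}3\alpha_0,&32\alpha_1+\tfrac{320}3\alpha_2&=\tfrac{2144}{81}\alpha_0 .
\end{align*}
Neither system has a positive solution.
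\end{proof}

\begin{say}\label{hyplist}
Thus $X_b$ is a stable hyperelliptic curve. Its involution $\sigma$ commutes with $G$. It is not in $G$, because the general fibre is not hyperelliptic. Smoothing $X_b$ equivariantly for $G\times\langle\sigma\rangle$ gives a smooth hyperelliptic $G$-curve $X'$ with the same datum.

So $G\subset\operatorname{PGL}_2(\C)$, and $X'\to X'/G$ is the pull-back of $\PP^1\to\PP^1/G$ by a double covering with two branch points. A point of order $m$ of $\PP^1/G$ yields two points of order $m$ if it is not one of these two branch points. Otherwise it yields one point of order $m/\gcd(2,m)$.

Suppose that $G$ is cyclic, or that a point of order $2$ is one of the two branch points. Then $r=4$, and the hyperelliptic members form a one-dimensional family. So all members are hyperelliptic, which is excluded. The remaining possibilities with $g\geq8$ are those of Table \ref{tab} and the following, where $G=D_n$:
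\[\text{(I) }(2^4,n,n),\ n\geq5;\qquad\text{(II) }(2^4,n),\ n\geq9\text{ odd};\qquad\text{(III) }(2^4,m),\ n=2m\geq10 .\]
\end{say}

\begin{prop}\label{dih}
Cases \textup{(I)}, \textup{(II)} and \textup{(III)} do not occur.
\end{prop}

\begin{say}
In these cases the rotations among the $x_i$ have order at least $5$. By Proposition \ref{star} and \ref{tails}, at a singular fibre over $B^0$ exactly three reflection points collide. This cannot happen at $b$: the reflection fixing a node would agree with $\sigma$ on the centre, and so be central. Hence $X_b$ is smooth.

Put $E=X/(\Z/n)$. After a base change it is an elliptic fibration, on which the reflections induce $\iota=-1$. The covering $X\to E$ is given by the $n$-th root of a function with divisor $P-\iota P-nD$. Here $P=p+q$, $P=p$ and $P=2p$ in the three cases, and we put $\eps=1,1,2$ respectively. Let $\eta$ be the section of $E$ defined by $D$.

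The $n$-th power of the hyperelliptic coordinate of $X_b$ has degree $2$ on $E_b$. So $\eta(b)=0$ in cases (I) and (III), and $2\eta(b)=0$ in case (II). Conversely, these equations give a function of degree $2$ on a fibre of $X$. If $\eta$ were torsion they would hold identically, and the general fibre would be hyperelliptic. Thus $\eta$ is not torsion. Hence neither is $p+q$ in case (I), nor $p$ in the other cases.

Let $\chi$ be the character of the $n$-th root, and let $\rho_j=\rho_{-j}$ be the multiplicity of $\chi^j$ in $A$. Then $\rho_0=1$ if $E$ varies, and $\rho_0=0$ otherwise. For $0<j<n$ with $n\nmid j\eps$, the $\chi^j$-eigenspace of $H^0(K)$ is $H^0(E,\mathcal N_j)$. In case (I), $\mathcal N_j=\OO(p+q-jD)$ has degree $2$. In the other cases $\mathcal N_j=\OO((c+1)p-c\,\iota p-jD)$, with $c=\lfloor j\eps/n\rfloor$, has degree $1$. The sum $z_j\in E$ of a divisor of $\mathcal N_j$ satisfies
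\[nz_j=(n-2j)(p+q),\qquad\text{respectively}\qquad nz_j=n(1-2\{j\eps/n\})\,p .\]
Moreover $z_{n-j}=-z_j$. In case (III) we have $z_{j+m}-z_j=2p-m\eta\neq0$, because $X$ is connected. So the $z_j$ with $n\nmid 2j\eps$ are distinct and not torsion.
\end{say}

\begin{lemma}\label{ranks}
Among the $j$ with $n\nmid2j\eps$, we have $\rho_j=\deg\mathcal N_j$ except for at most one pair $\pm j$. In case \textup{(I)} all these $\rho_j$ are positive.
\end{lemma}

\begin{proof}
At a general point, the Higgs field on $H^0(\mathcal N_j)$ is $s\mapsto\xi(s\cdot\iota^*s)$. Here $\xi$ is a non-zero functional on binary forms of degree $r-4$. In cases (II) and (III) these forms are linear, and $s\cdot\iota^*s$ vanishes at $\pm z_j$. The claim follows.

In case (I), the products $s\cdot\iota^*s$ describe a smooth conic in the plane of binary quadrics, and different pairs $\pm j$ give different conics. So $\rho_j\geq1$, with equality if and only if the line $\xi=0$ is tangent to the conic. All the conics are tangent to the four lines given by evaluation at the reflection points.

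If two pairs had $\rho_j=1$, then $\xi$ would be one of these four evaluations. So one reflection point would move while the other five branch points stay fixed, and $\rho_0=1$. Consider a point of $B$ where it reaches the image of $p$. There $E$ is smooth, so this point is not a cusp. Nor is it in $B^0$, since the collision is not of the allowed type.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dih}]
We apply \eqref{deg} to $X\to E$. Let $\Psi=\sum\psi_i$, and write the monodromy at a node as $c_\nu\in\Z/n$. It vanishes over $B^0$.

There is a cusp. Otherwise $\rho_0=0$ and $2\rho_j\mu=\Psi w(j\eps/n)$. So $0<\rho_1<\rho_2<2\rho_1$, which is impossible for integers at most $2$.

By \ref{rho}, $\rho_j$ now depends only on the order of $\chi^j$. If $n\neq6$, there are at least two pairs of faithful characters, so $\rho_1=\deg\mathcal N_1$ by Lemma \ref{ranks}. In case (III) the same argument gives $\rho_{1+m}=1$.

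Assume for now that $\rho_1=\deg\mathcal N_1$. At a cusp, the normalization of the fibre has no forms with character $\chi^{\pm1}$. So each component of the marked fibre of $E$ has at most two special points with non-zero monodromy. Therefore the edges with $c_\nu\neq0$ form disjoint paths that join the marked points in pairs and have $c_\nu=\pm\eps$. In addition they may include the whole cycle, if it is disjoint from the paths.

Let $d$ be $\Psi$ minus the total length of the paths. Let $\ell$ denote the length of the cycle at a cusp, so that $\sum\ell=12\rho_0\mu$. Write $\sum'$ for the sum over the cusps where the cycle is disjoint from the paths, and put $x=c_\nu/n$ on such a cycle. Then
\begin{equation}\label{key}
2(\rho_j-\rho_0)\mu=d\,w(j\eps/n)-{\sum}'\ell\,w(jx).
\end{equation}
Put $S=\sum'\ell\,w(2x)$. Since $w\leq1/4$, we have $S\leq3\mu$.

\emph{Case \textup{(I)}.} Put $\Delta=2(2-\rho_0)\mu\geq2\mu$. As $2w(x)\geq w(2x)$, formula \eqref{key} gives
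\[d\,w(1/n)\geq\Delta+S/2,\qquad d\,w(2/n)\leq\Delta+S.\]
Hence $(n-3)\Delta\leq S$, which is impossible for $n\geq5$.

\emph{Case \textup{(III)}.} In this case and the next, $E$ varies. Otherwise \eqref{key} would give $\rho_2>\rho_1=1$.

The $\chi^m$-eigenspace of forms is zero, so $\sum'\ell\,w(mx)=2\mu$. Since $mx\in\frac12\Z$, we have
\[w(x)+w((1+m)x)\geq w(2x)+\tfrac12w(mx).\]
Now \eqref{key} for $j=1$ and $j=1+m$ gives $2d\,w(1/m)\geq S+\mu$. For $j=2$ it gives $d\,w(2/m)\leq S$. Hence $S\geq(m-2)\mu$. This forces $m=5$. But then $w(2x)\leq6/25$, so $S<3\mu$, a contradiction.

\emph{Case \textup{(II)}.} Write $\sum''$ for the sum over the other cusps, and let $y$ be the fraction of the cycle covered by the path. Consider the orders, along the components of the cycle, of the function defining the covering. Their successive differences are congruent to the $c_\nu$ modulo $n$, and they have sum zero. It follows that $\eta$ meets the cycle $\R/\Z$ at $\pm x$ at the cusps in $\sum'$, and at $\pm y/n$ at those in $\sum''$.

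We use Shioda's height pairing \cite{Sh}. The height of $n\eta=p-\iota p$ is $\Psi$ minus the sum of the effective resistances between the two sections. So $n^2\langle\eta,\eta\rangle=d+\sum''\ell y^2$. On the other hand, if $O$ is the zero section,
\[\langle\eta,\eta\rangle=2\mu+2\,\eta\cdot O-{\sum}'\ell\,w(x)-{\sum}''\ell\,w(y/n).\]
We have $\eta\cdot O\geq0$, and $\sum'\ell\,w(x)=d\,w(1/n)$ by \eqref{key}. Therefore
\[2n\mu\leq d+{\sum}''\ell y .\]
Formula \eqref{key} for $j=(n-1)/2$ gives $d\leq\frac{n^2}{n^2-1}\sum'\ell$. So $2n\leq12n^2/(n^2-1)$, that is, $n\leq6$. This is excluded.

\emph{Case \textup{(I)} with $n=6$ and $\rho_1=1$.} Then $\rho_2=2$, so the description by two disjoint paths holds for the $c_\nu$ modulo $3$. Modulo $6$, the $c_\nu$ are $\pm1$ on the paths, plus a constant along the cycle. If at some cusp the support were still a disjoint union of paths and possibly the cycle, we would get $\rho_1=2$. So $E$ varies, and at each cusp this constant is $3$.

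Let $L$ be the total length common to the cycles and the paths. Formula \eqref{deg} for $j=2,1,3$ reads
\[2\mu=\tfrac29d,\qquad0=\tfrac5{36}d-3\mu+\tfrac16L,\qquad2(\rho_3-1)\mu=\tfrac14d-3\mu+\tfrac12L .\]
This gives $\rho_3=13/4$, which is absurd.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{s6}

Let $g\geq8$, and suppose that $\zgm$ contains a positive-dimensional special subvariety meeting $\jac$. By Theorem \ref{chen}(1) we may assume that it is a curve.

If $B^0$ has a ramified point, then $(G,\mm)$ is in Table \ref{tab}, by Proposition \ref{rat}, \ref{hyplist} and Proposition \ref{dih}. If it has none, then $G$ is abelian by Theorem \ref{unr}, and $g\leq21$ by Theorem \ref{chen}(3). This proves both theorems.

For Corollary \ref{CM}, note that there are finitely many data in each genus. Suppose that one $\zgm$ contained infinitely many CM points of $\jac$. By the Andr\'e--Oort theorem for $\ag$ \cite{Ts}, their Zariski closure would have a positive-dimensional special component meeting $\jac$. This contradicts Theorem \ref{A} or Theorem \ref{B}. The corollary now follows from the Torelli theorem. \qed

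\end{document}
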